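\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\real}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\hil}{\mathcal H}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mfF}{\mathfrak F}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\out}{\mathrm{out}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
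\newcommand{\nin}{\noindent}
\newcommand{\rapid}{O((\log\tau)^{-\infty})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Coulomb scattering of infraparticles\\ in the lightcone framework of relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a Haag-Ruelle theory for electrically charged particles. We start from a local theory with asymptotic photon fields and from hypotheses which concern one particle at a time: it is an infraparticle with a coherent photon cloud, and at time $\tau$ it can be localized in a lightlike string up to an error $O(\tau^{-\eps})$. From this input we construct an isometric, translation covariant wave operator for any number of such particles and photons. Neither sharp masses nor Lorentz covariance are required, and nothing is assumed about the force between the particles. Instead, locality produces a logarithmic phase correction and determines it from the clouds. For Bloch-Nordsieck clouds we obtain the relativistic Coulomb phase. The main technical step uses the Huygens principle and modular theory to carry estimates from the vacuum to backgrounds of soft photons.
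\end{abstract}

\section{Introduction}

Collision theory in algebraic quantum field theory derives the existence of many-particle states from locality and from information about single particles. This has been achieved for massive theories \cite{Ha58,Ru62,BF82}, for massless particles \cite{Bu77} and, under regularity assumptions, for particles of sharp mass in the presence of massless ones \cite{Dy05,DH15,Du17}. The electron is not covered by any of these results. By the Gauss Law it cannot be created by a local field, and under standard assumptions on the electric flux it has no sharp mass and its sectors are not Lorentz covariant \cite{FMS79,Bu82,Bu86}. It is an \emph{infraparticle}, accompanied by infinitely many soft photons whose state depends on its velocity. If there are two electrons, a further difficulty appears. Each of them moves through the cloud and the Coulomb field of the other, and these effects do not die out at large times.

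The expected form of the asymptotic dynamics has long been known \cite{BN37,Do64,We65,KF70}, see also \cite{Dy17}. It has been confirmed in non-relativistic models for one infraparticle \cite{Pi05,CFP10,BDG21}, for an infraparticle and an atom \cite{DP19}, and for classical charges \cite{MS16}. In the relativistic setting, single-electron states were analyzed in \cite{FMS79,Bu82}, a theory of cross sections without state vectors was proposed in \cite{BPS91}, and asymptotic or dressed charged fields were studied in \cite{He14,MRS22}. To our knowledge there is no model-independent construction of vectors describing collisions of several infraparticles with velocity-dependent clouds, cf.\ the reviews \cite{DD23,HPR26}.

Buchholz and Roberts suggested to avoid infrared problems by working inside a future lightcone \cite{BR14}. Alazzawi and Dybalski asked whether this helps in collision theory \cite{AD15}. They obtained the outgoing wave operator for one electron and any number of photons, assuming that the electron has a sharp mass and lives in a Poincar\'e covariant representation. In this paper we drop both assumptions and treat any number of electrons. We keep two ideas from these works. A charge is created by producing a pair and sending one partner to lightlike infinity, and radiation which has escaped before a lightcone commutes with all operations inside it.

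\vspace{0.4cm}
\nin\textbf{Results.} We consider algebras of charged fields $\mfF(K)$ on a Hilbert space $\hil$ with vacuum $\Om$. They are attached to \emph{strings} $K$, that is, to bundles of light rays running from a bounded region to future lightlike infinity. We suppose that outgoing photon fields are given, and denote the photon Fock space by $\mcF$.

Following \cite{FMS79,Bu82}, we describe a single infraparticle by an isometry $\mcW:\mfh\otimes\mcF\to\hil$. Here $\mfh$ is a space of wave functions of the velocity $v$, and the photon field acts on the range of $\mcW$ in a coherent representation with a singular amplitude $h(v)$, the \emph{cloud}. The infrared singularity of the cloud cannot be changed, but its time of emission can. Let $\Psi_\tau(\varphi)$ be the state of one particle with wave function $\varphi$ whose radiation is the cloud $h_\tau$, dilated so that it is emitted at a time of order $\tau$. Our main hypothesis says that this state looks like the vacuum outside the dilated string $\tau K$:
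\begin{equation}\label{intro-loc}
\big|\lan\Psi_\tau(\varphi),B\Psi_\tau(\varphi)\ran-\|\varphi\|^2\lan\Om,B\Om\ran\big|
\le C\tau^{-\eps}\|\varphi\|_1^2\,\|B\|,\qquad B\in\mfF(\tau K)'.
\end{equation}
Here $\|\cdot\|_1$ is the first Sobolev norm and $\eps>0$ may be arbitrarily small. This is a quantitative counterpart, for particle states, of the hypercone localization of \cite{BR14,AD15}.

Now take $N$ such particles with mutually spacelike strings. Hypothesis (\ref{intro-loc}) provides creation operators $G_{j,\tau}$, localized in $\tau K_j$. We prove that
\begin{equation}\label{intro-wave}
\mcW^{\out}=\slim_{\tau\to\infty}\ G_{1,\tau}\cdots G_{N,\tau}\ \tau^{-\i\gamma}\,R(h_\tau,h)
\end{equation}
exists and is an isometry from $\mfh_1\otimes\cdots\otimes\mfh_N\otimes\mcF$ into $\hil$ (Theorem~\ref{main}). In this formula $h=\sum_jh^j(v_j)$ is the total cloud, $R(h_\tau,h)$ is a Weyl operator which supplies the radiation emitted before time $\tau$, and $\gamma=\sum_{i<j}\gamma_{ij}(v_i,v_j)$ is an explicit bilinear expression in the clouds. The limit does not depend on the choice of the creation operators. On its range the photon field acts in the coherent representation given by $h$, and the energy-momentum is that of $N$ free particles plus that of the radiation.

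For the Bloch-Nordsieck clouds of charges $q_j$ we find (Theorem~\ref{coulomb})
\begin{equation}\label{intro-coulomb}
\gamma_{ij}=\frac{q_iq_j}{4\pi}\Big(\frac1{\beta_{ij}}-1\Big),
\end{equation}
where $\beta_{ij}$ is the relativistic relative speed. Up to a constant, this is the Coulomb phase of \cite{We65,KF70}, with the correct sign and coefficient. Thus the long-range force between two electrons follows from locality and from the properties of one electron.

\vspace{0.4cm}
\nin\textbf{Outline of the proof.} By a theorem of Uhlmann, (\ref{intro-loc}) gives contractions $G_\tau$ with $G_\tau(\varphi\otimes\Om)\approx\Psi_\tau(\varphi)$. As in Haag-Ruelle theory, we would like to advance the factors in (\ref{intro-wave}) from $\tau$ to $\la\tau$ one at a time, after commuting each of them to the right. However, there it does not meet the vacuum. It meets the soft radiation of all the particles, which has strength of order one at every scale $\tau$ and is not spacelike to the string. Our hypothesis says nothing about the action of $G_\tau$ on such states.

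The lightcone solves this problem. Let $Y$ be the difference between the actual and the desired action of $G_\tau$ on $\mcF$. Since the string lies in the future lightcone $V$, the operator $Y^*Y$ commutes with all radiation escaping before $V$. The modular group of this radiation consists of the dilations. An interpolation argument then gives
\begin{equation}\label{intro-stability}
\|YW(b)\Om\|\le \e^{c\|b\|^2}\,\|Y\Om\|^{1/(4\nu)}+\nu^{-k}\|D^kb\|,\qquad \nu\ge1,
\end{equation}
for $\|Y\|\le1$, where $W(b)$ is a Weyl operator and $D$ generates the dilations (Theorem~\ref{stability}). The norms of $b$ in this bound are scale invariant, so it is as good for very soft photons as for hard ones. With $\nu=\sqrt{\log\tau}$ it turns the error $\tau^{-\eps}$ on the vacuum into errors which can be summed along a geometric sequence of times.

Hence advancing $G_{j,\tau}$ amounts to the emission of a known coherent wave. Multiplying the Weyl operators of these waves produces a phase. By dilation invariance it is the same at every step, and this is the origin of the factor $\tau^{-\i\gamma}$.

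\vspace{0.4cm}
\nin\textbf{Discussion.} Like the Haag-Ruelle theorem, our result reduces the many-particle problem to the one-particle problem and does not solve the latter. No interacting relativistic model of QED has been constructed, and we know of no model in which our hypotheses can be verified for non-zero charge. We can offer three pieces of evidence. The structure which we require of $\mcW$ is the one found in non-relativistic QED \cite{CFP10}. For particles without a cloud, (\ref{intro-loc}) follows from the two usual estimates of Haag-Ruelle theory (Remark~\ref{criterion}). Finally, the hypotheses imply a restrictive identity for the clouds (Proposition~\ref{constraint}), and we check independently that the Bloch-Nordsieck clouds satisfy it.

The time-reflected hypotheses give an incoming wave operator $\mcW^{\mathrm{in}}$. If both sets of hypotheses hold, $S=(\mcW^{\out})^*\mcW^{\mathrm{in}}$ is a contraction which intertwines the asymptotic translations. One expects $S\neq0$ only if the incoming and outgoing strings carry the same total flux at spacelike infinity. It is therefore relevant that, for equal charges, one fixed set of string directions can serve almost all configurations of velocities, provided the strings are sufficiently narrow (Lemma~\ref{geometry}). We do not address asymptotic completeness.

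\vspace{0.4cm}
\nin\textbf{Summary.} Section~\ref{framework} states the assumptions. Section~\ref{preliminaries} deals with the geometry of strings and with creation operators. In Section~\ref{backgrounds} we prove (\ref{intro-stability}) and determine the action of the creation operators on soft photon backgrounds. The wave operator is constructed in Section~\ref{scattering} and the Coulomb phase is computed in Section~\ref{phase}. Two elementary arguments are left to the appendices.

\section{Framework}\label{framework}

The Minkowski product has signature $(+,-,-,-)$ and $V$ is the open future lightcone with apex at zero. For $\bn\in S^2$ we write $\ell=(1,\bn)$, and $d\bn$ is the surface measure of total mass $4\pi$. Radiation emitted at the point $x$ in the direction $\bn$ has retarded time $u=\ell\cdot x$.

\subsection{Photons and clouds}

Let $\eta$ be a smooth, compactly supported function on $\real\times S^2$ such that $\eta(u,\bn)\in\real^3$ is orthogonal to $\bn$. It represents the profile of an outgoing electromagnetic wave. We call
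\begin{equation}
h(\omega,\bn)=\int du\,\e^{\i\omega u}\eta(u,\bn),\qquad\omega\ge0,
\end{equation}
a \emph{cloud} and $h(0,\cdot)$ its \emph{memory}. By the support of $h$ we always mean the support of $\eta$. The real vector space of clouds with zero memory is denoted by $\mcL$. It is dense in the one-photon space $\mfh_{\ph}$ of transverse $\complex^3$-valued functions with the norm
\begin{equation}
\|b\|^2=\int d\bn\int_0^\infty\frac{d\omega}{\omega}\,|b(\omega,\bn)|^2.
\end{equation}
A cloud with non-zero memory has infinite norm. Translations and dilations act by
\begin{equation}
(T_xh)(\omega,\bn)=\e^{\i\omega\ell\cdot x}h(\omega,\bn),\qquad h_\tau(\omega,\bn)=h(\tau\omega,\bn).
\end{equation}
Both preserve the memory and are unitary on $\mfh_{\ph}$. The profile of $h_\tau$ is $\tau^{-1}\eta(u/\tau,\bn)$. We write $b_\tau=\tau^{\i D}b$, with $D=-\i\omega\partial_\omega$ self-adjoint on $\mfh_{\ph}$.

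The symplectic form $\operatorname{Im}\lan\cdot,\cdot\ran$ extends from $\mcL$ to all clouds by
\begin{equation}\label{sigma}
\si(h,h')=\frac\pi2\int d\bn\int du\,du'\ \eta(u,\bn)\cdot\eta'(u',\bn)\,\sgn(u'-u).
\end{equation}
It is invariant under translations and dilations. It vanishes if $h\in\mcL$ is supported in $\{u<t\}$ and $h'$ is supported in $\{u>t\}$.

Let $\mcF$ be the symmetric Fock space over $\mfh_{\ph}$. The operators $W(b)=\exp(a^*(b)-a(b))$ satisfy $W(b)W(b')=\e^{-\i\si(b,b')}W(b+b')$. For $b\in\mcL$ and clouds $h,h'$ with the same memory we define
\begin{gather}
W_h(b):=\e^{-2\i\si(b,h)}W(b),\qquad R(h',h):=\e^{\i\si(h',h)}W(h-h'),\\
U_h(x):=R(h,T_xh)\Gamma(T_x).
\end{gather}
Formally these are $W(h)^*W(b)W(h)$, $W(h')^*W(h)$ and $W(h)^*\Gamma(T_x)W(h)$. Thus $W_h$ is the coherent representation with cloud $h$, and $U_h$ implements the translations in it. The Weyl relations give
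\begin{gather}
R(h'',h')R(h',h)=R(h'',h),\qquad R(h',h)W_h(b)=W_{h'}(b)R(h',h),\label{R-one}\\
\Gamma(T_x)R(h',h)=R(T_xh',T_xh)\Gamma(T_x).\label{R-two}
\end{gather}

\subsection{Charged fields}

A \emph{string} is a region of the form
\begin{equation}
K(\mcO,\Theta):=\{\,x+r\ell\,|\,x\in\mcO,\ \bn\in\Theta,\ r\ge0\,\},
\end{equation}
where $\mcO\subset\real^4$ is open and bounded and $\Theta\subset S^2$ is open. Strings play the role of the hypercones of \cite{BR14}. We say that a string is \emph{inside $V$} if $\overline{\mcO}\subset V$. In this case $\tau K=K(\tau\mcO,\Theta)\subset V+(c\tau,0)$ for some $c>0$ and all $\tau>0$.

\begin{definition}\label{system}
A \emph{field system} consists of a Hilbert space $\hil$, a continuous positive energy representation $U$ of the translations, an invariant unit vector $\Om$, a self-adjoint unitary $Z$ commuting with $U$ and fixing $\Om$, von Neumann algebras $\mfF(K)\subset B(\hil)$ indexed by strings, and unitaries $W^{\out}(b)$, $b\in\mcL$, with the following properties:
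\begin{enumerate}
\item[(a)] (Isotony and covariance) $\mfF(K_1)\subset\mfF(K_2)$ for $K_1\subset K_2$. Moreover, $Z\mfF(K)Z=\mfF(K)$ and $U(x)\mfF(K)U(x)^*=\mfF(K+x)$.
\item[(b)] (Locality) Operators of definite $Z$-parity localized in spacelike separated strings anticommute if both are odd, and commute otherwise.
\item[(c)] (Photons) The $W^{\out}(b)$ commute with $Z$ and obey the same Weyl relations as the $W(b)$. Moreover, $U(x)W^{\out}(b)U(x)^*=W^{\out}(T_xb)$ and $\lan\Om,W^{\out}(b)\Om\ran=\e^{-\|b\|^2/2}$.
\item[(d)] (Huygens principle) If $K\subset V+(t,0)$ and $b$ is supported in $\{u<t\}$, then $W^{\out}(b)\in\mfF(K)'$.
\end{enumerate}
\end{definition}

The space $\hil$ is meant to contain the vacuum sector and the charged sectors under consideration. For observables, properties (c) and (d) are results of the collision theory of massless bosons \cite{Bu77,AD15}. We postulate (d) also for the charged fields. By (c) we may identify $\mcF$ with the closed span of the vectors $W^{\out}(b)\Om$. On this subspace $W^{\out}(b)=W(b)$ and $U(x)=\Gamma(T_x)$.

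\subsection{Infraparticles}

We parametrize four-velocities $v$, with $v\cdot v=1$ and $v^0>0$, by their spatial parts. Let $Q\subset\real^3$ be a bounded open cube of velocities and $\mfh:=L^2(Q;\complex^r)$, where $\complex^r$ accounts for the spin. We write $\|\cdot\|_1$ for the norm of the Sobolev space $H^1_0(Q;\complex^r)$. A \emph{smooth family} of clouds $h(v)$ is one whose profile is smooth on $\overline Q\times\real\times S^2$ and compactly supported in $u$. Operators such as $W_h(b)$ or $R(h',h)$ then act on $\mfh\otimes\mcF=L^2(Q;\complex^r\otimes\mcF)$ pointwise in $v$.

\begin{definition}\label{infraparticle}
Let $h$ be a smooth family of clouds supported in $\{u>0\}$. An \emph{infraparticle} of mass $m>0$ with cloud $h$ is an isometry $\mcW:\mfh\otimes\mcF\to\hil$ such that $Z\mcW=\pm\mcW$ and, with $p=mv$,
\begin{equation}\label{one-particle}
W^{\out}(b)\mcW=\mcW\,W_h(b),\qquad U(x)\mcW=\mcW\,\e^{\i p\cdot x}U_h(x).
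\end{equation}
\end{definition}

So the energy-momentum which remains after subtracting that of the radiation lies on a mass shell, as in the characterization of infraparticles in \cite{Bu82}. The case $h=0$ is that of a Wigner particle, and then $\mcW$ is a Compton wave operator as in \cite{AD15}. We introduce the isometries
\begin{equation}\label{M}
M_\tau:=\mcW\,R(h,h_\tau),\qquad\Psi_\tau(\varphi):=M_\tau(\varphi\otimes\Om).
\end{equation}
By (\ref{R-one}) we have $W^{\out}(b)M_\tau=M_\tau W_{h_\tau}(b)$. Hence the radiation in the state $\Psi_\tau(\varphi)$ is coherent with amplitude $h_\tau$.

\begin{definition}\label{localized}
An infraparticle is \emph{localized} in a string $K$ inside $V$ if there are $C,\eps>0$ such that (\ref{intro-loc}) holds for all large $\tau$, all $\varphi\in H^1_0(Q;\complex^r)$ and all $B\in\mfF(\tau K)'$.
\end{definition}

\begin{example}\label{BN}
Let $\rho\in C_0^\infty(0,\infty)$ and $\mu\in C^\infty(S^2)$ be probability densities, and put $\ell'=(1,\bn')$. The \emph{Bloch-Nordsieck cloud} of a charge $q$, in Heaviside-Lorentz units, is
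\begin{equation}\label{BN-cloud}
h(v;\omega,\bn)=\frac{q}{\sqrt{16\pi^3}}\int ds\,\rho(s)\,\e^{\i\omega s\ell\cdot v}\int d\bn'\mu(\bn')\Big(\frac{\ell'}{\ell\cdot\ell'}-\frac{v}{\ell\cdot v}\Big)_{\!\perp},
\end{equation}
where $\perp$ denotes the spatial part orthogonal to $\bn$. This is a smooth family, since the $\bn'$-integral of the first term is the gradient on $S^2$ of the convolution of $\mu$ with $-\log(1-\bn\cdot\bn')$. We call it \emph{adapted} to $K(\mcO,\Theta)$ if $\operatorname{supp}\mu\subset\Theta$ and $sv\in\mcO$ for all $s\in\operatorname{supp}\rho$ and $v\in\overline Q$.

Formula (\ref{BN-cloud}) is the classical radiation of a pair created at $sv$, when one partner moves on with velocity $v$ and the other leaves along the ray $\ell'$. Classically, the field in the state $\Psi_\tau(\varphi)$ is the sum of the outgoing wave $h_\tau$ and the advanced field of the electron. These two cancel at all points spacelike to $\tau K$. Heuristically, (\ref{intro-loc}) therefore says that the quantum corrections to this picture decay like some power of $\tau$.
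\end{example}

\begin{remark}\label{criterion}
Let $\|\varphi\|=1$ and suppose that operators $A_\tau\in\mfF(\tau K)$ satisfy
\[
\|A_\tau\Om-\Psi_\tau(\varphi)\|+\|A_\tau^*A_\tau\Om-\Om\|\le C\tau^{-\eps}\|\varphi\|_1 .
\]
Then (\ref{intro-loc}) follows from $\lan A_\tau\Om,BA_\tau\Om\ran=\lan A_\tau^*A_\tau\Om,B\Om\ran$, whatever the size of $\|A_\tau\|$. For $h=0$ these two conditions are the solution of the one-particle problem and the clustering estimate of Haag-Ruelle theory, with a rate.
\end{remark}

\section{Preliminaries}\label{preliminaries}

\subsection{Separated strings}

We call strings $K_j=K(\mcO_j,\Theta_j)$, $j=1,\dots,N$, \emph{separated} if they are inside $V$ and
\begin{equation}\label{separated}
\ell\cdot(y-x)>0\qquad\text{for }x\in\overline{\mcO}_i,\ y\in\overline{\mcO}_j,\ \bn\in\overline\Theta_i,\ i\neq j.
\end{equation}
In words, each string heads away from the others. The following lemma is proven in Appendix~\ref{geometric}.

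\begin{lemma}\label{geometry}
\begin{enumerate}
\item[(a)] Separated strings are spacelike separated. They remain separated if the $\mcO_j$ are slightly enlarged. There is $\la_0>1$ such that $\tau_1K_1,\dots,\tau_NK_N$ are separated whenever $\tau_1,\dots,\tau_N\in[\tau,\la_0\tau]$ for some $\tau>0$.
\item[(b)] For any distinct velocities $v_1,\dots,v_N$ there are separated strings such that $\mcO_j$ meets the worldline $\real_+v_j$ for each $j$.
\item[(c)] Fix distinct directions $\bn_1,\dots,\bn_N$. For $(v_1,\dots,v_N)$ outside a closed null set, the strings in (b) can be chosen so that $\bn_{\pi(j)}\in\Theta_j$ for some permutation $\pi$.
\end{enumerate}
\end{lemma}

By (b), every configuration of distinct velocities has a neighbourhood $Q_1\times\dots\times Q_N$ on which there are Bloch-Nordsieck clouds adapted to separated strings.

\subsection{Creation operators}

\begin{definition}\label{creator}
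A \emph{creator} of an infraparticle in $K$ is a family of contractions $G_\tau:\mfh\otimes\hil\to\hil$, defined for large $\tau$, such that:
\begin{enumerate}
\item[(a)] For each $\varphi\in\mfh$ the operator $G_\tau(\varphi\otimes\,\cdot\,)$ belongs to $\mfF(\tau K)$ and has the parity of $\mcW$.
\item[(b)] $\|G_\tau(\varphi\otimes\Om)-\Psi_\tau(\varphi)\|\le C\tau^{-\eps'}\|\varphi\|_1$ for some $C,\eps'>0$ and all $\varphi\in H_0^1(Q;\complex^r)$.
\end{enumerate}
\end{definition}

We use the following form of Uhlmann's theorem \cite{Uh76}.

\begin{lemma}\label{uhlmann}
Let a von Neumann algebra $\mathfrak N$ act normally on Hilbert spaces $\hil_1,\hil_2$, and let $\omega_1,\omega_2$ be the functionals on $\mathfrak N$ induced by vectors $\xi_1\in\hil_1$, $\xi_2\in\hil_2$. Then there is an intertwining contraction $G:\hil_1\to\hil_2$ with $\|G\xi_1-\xi_2\|^2\le\|\omega_1-\omega_2\|$.
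\end{lemma}
\begin{proof}
In the standard form of $\mathfrak N$ there are vectors $\zeta_i$ inducing $\omega_i$ with $\|\zeta_1-\zeta_2\|^2\le\|\omega_1-\omega_2\|$ \cite[Lemma~2.10]{Haa75}. The maps $B\zeta_i\mapsto B\xi_i$, $B\in\mathfrak N$, extend to intertwining partial isometries $w_i$. For $G:=w_2w_1^*$ we get $G\xi_1-\xi_2=w_2(\zeta_1-\zeta_2)$.
\end{proof}

\begin{proposition}\label{creators-exist}
An infraparticle localized in $K$ has a creator in $K$.
\end{proposition}
\begin{proof}
Let $E\subset\mfh$ be spanned by the orthonormal eigenfunctions $e_1,\dots,e_d$ of the Dirichlet Laplacian on $Q$ with eigenvalues at most $\Lambda^2$. Then $d\le C\Lambda^3$ and $\|e_a\|_1\le C\Lambda$. Let $f_1,\dots,f_d$ be the standard basis of $\complex^d$. We apply Lemma~\ref{uhlmann} to $\mathfrak N=\mfF(\tau K)'\otimes B(\complex^d)$ and to the vectors
\[
\xi_1=\sum_ae_a\otimes\Om\otimes f_a\in E\otimes\hil\otimes\complex^d,\qquad\xi_2=\sum_a\Psi_\tau(e_a)\otimes f_a\in\hil\otimes\complex^d.
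\]
For $B=(B_{ab})\in\mathfrak N$ we have
\[
(\omega_2-\omega_1)(B)=\sum_{a,b}\big(\lan\Psi_\tau(e_a),B_{ab}\Psi_\tau(e_b)\ran-\delta_{ab}\lan\Om,B_{ab}\Om\ran\big).
\]
By polarization of (\ref{intro-loc}), $\|\omega_1-\omega_2\|\le Cd^2\Lambda^2\tau^{-\eps}\le C\Lambda^8\tau^{-\eps}$. The intertwiner has the form $G_\tau\otimes1$, where $G_\tau:E\otimes\hil\to\hil$ intertwines $\mfF(\tau K)'$. Hence $G_\tau(\varphi\otimes\,\cdot\,)\in\mfF(\tau K)$ and
\[
\sum_a\|G_\tau(e_a\otimes\Om)-\Psi_\tau(e_a)\|^2\le C\Lambda^8\tau^{-\eps}.
\]
We extend $G_\tau$ by zero to $E^\perp\otimes\hil$. The component of $\varphi$ in $E^\perp$ has norm at most $\Lambda^{-1}\|\varphi\|_1$, so the error in Definition~\ref{creator}~(b) is bounded by $C(\Lambda^4\tau^{-\eps/2}+\Lambda^{-1})\|\varphi\|_1$. We choose $\Lambda=\tau^{\eps/10}$. Finally we replace $G_\tau$ with $\frac12(G_\tau\pm ZG_\tau(1\otimes Z))$, taking the sign from $Z\mcW=\pm\mcW$. This fixes the parity and preserves the estimate.
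\end{proof}

\section{Soft photon backgrounds}\label{backgrounds}

\subsection{From the vacuum to coherent states}

Let $\mathcal K\subset\mfh_{\ph}$ be the closure of the set of those $b\in\mcL$ which are supported in $\{u<0\}$. It is the half-line subspace of the chiral $U(1)$-current, tensored with the real Hilbert space of vector fields on $S^2$. It is therefore a standard subspace whose modular group acts by dilations \cite{BGL93}, cf.\ also \cite{HL82}. We need the following consequence. If $b$ has bounded spectral support with respect to $D$, then $b=k_1+\i k_2$ with unique $k_1,k_2\in\mathcal K$, and
\begin{equation}\label{modular}
b^\sharp:=k_1-\i k_2\quad\text{satisfies}\quad\|b^\sharp\|\le\|\e^{\pi|D|}b\|.
\end{equation}

The next theorem is our main technical result. It is a quantitative form of the fact that soft photon states are normal on a lightcone \cite{Bu82,CD20}. The interpolation in its proof is modelled on the H\"older inequality for non-commutative $L^p$-spaces \cite{AM82}.

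\begin{theorem}\label{stability}
Let $X$ be an operator on $\mcF$ with $0\le X\le1$ which commutes with $W(k)$ for all $k\in\mcL$ supported in $\{u<0\}$. Then, for all $\nu\ge1$, $n\in\mathbb N$ and $b$ in the domain of $D^n$,
\begin{equation}
\|X^{1/2}W(b)\Om\|\le\e^{c\|b\|^2}\|X^{1/2}\Om\|^{1/(4\nu)}+\nu^{-n}\|D^nb\|,
\end{equation}
where $c$ is a universal constant.
\end{theorem}
\begin{proof}
By continuity, $X$ commutes with $W(k)$ for all $k\in\mathcal K$. Put
\[
E(b):=\e^{a^*(b)}\Om=\e^{\|b\|^2/2}W(b)\Om.
\]
For $k,k'\in\mathcal K$ we move $W(k')$ through $X$ and use the Weyl relations. This gives
\[
\lan E(k),XE(k')\ran=\e^{\lan k,k'\ran}\lan E(k-k'),X\Om\ran.
\]
Insert $k=s_1k_1+s_2k_2$ and $k'=t_1k_1+t_2k_2$ with $k_1,k_2\in\mathcal K$ and real coefficients. Both sides extend to functions which are antiholomorphic in $s$ and holomorphic in $t$, if $k'$ is replaced with $\bar t_1k_1+\bar t_2k_2$ inside $E(k-k')$. At $s=t=(1,\i)$ we obtain, for $b=k_1+\i k_2$,
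\begin{equation}\label{boundary}
\|X^{1/2}E(b)\|^2=\e^{\|b\|^2}\lan E(b-b^\sharp),X\Om\ran\le\e^{\|b\|^2+\frac12\|b-b^\sharp\|^2}\|X^{1/2}\Om\|.
\end{equation}

Suppose first that $b$ has spectral support in $\{|D|\le\nu\}$. We set $\theta=1/(2\nu)$ and
\[
b(z):=\exp\Big(\frac{\theta-z}{1-\theta}\,\pi|D|\Big)b,\qquad g(z):=X^{1/2}E(b(z)).
\]
The function $g$ is entire and bounded on the strip $0\le\operatorname{Re}z\le1$, and $b(\theta)=b$. On the line $\operatorname{Re}z=0$ we have $\|b(z)\|\le\e^{\pi}\|b\|$, hence $\|g(z)\|\le\e^{c\|b\|^2}$. On the line $\operatorname{Re}z=1$ the vector $b(z)$ is obtained from $\e^{-\pi|D|}b$ by a unitary commuting with $D$. Thus $\|b(z)\|\le\|b\|$ and, by (\ref{modular}), $\|b(z)^\sharp\|\le\|b\|$. On this line (\ref{boundary}) gives $\|g(z)\|\le\e^{c\|b\|^2}\|X^{1/2}\Om\|^{1/2}$. By the three-lines theorem,
\[
\|X^{1/2}W(b)\Om\|\le\|g(\theta)\|\le\e^{c\|b\|^2}\|X^{1/2}\Om\|^{\theta/2}.
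\]

For general $b$ we write $b=b'+b''$, where $b'$ is the spectral component in $\{|D|\le\nu\}$. Since $b'\perp b''$, we have
\[
\|W(b)\Om-W(b')\Om\|^2=2-2\e^{-\|b''\|^2/2}\le\|b''\|^2\le\nu^{-2n}\|D^nb\|^2.
\]
This completes the proof.
\end{proof}

\subsection{Action of the creators}

From now on we fix $N$ infraparticles $\mcW_j$, with clouds $h^j$ and masses $m_j$, which are localized in separated strings $K_j$. We choose creators $G_{j,\tau}$, denote the isometries (\ref{M}) by $M_{j,\tau}$, and take $\la_0$ from Lemma~\ref{geometry}~(a). We set
\begin{equation}
\hil_{\as}:=\mfh_1\otimes\dots\otimes\mfh_N\otimes\mcF,\qquad h(v):=\sum_jh^j(v_j),\qquad h_{\btau}(v):=\sum_jh^j_{\tau_j}(v_j),
\end{equation}
where $v=(v_1,\dots,v_N)$ and $\btau=(\tau_1,\dots,\tau_N)$. The operators $G_{j,\tau}$ and $M_{j,\tau}$ act on such tensor products by removing the factor $\mfh_j$. Let $\mcD\subset\hil_{\as}$ be spanned by the functions
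\begin{equation}\label{domain}
\Xi(v)=\Phi(v)\otimes W(b(v))\Om,
\end{equation}
where $\Phi$ is a smooth spinor function with compact support in $Q_1\times\dots\times Q_N$, and $b(v)\in\mcL$ is a smooth family. This subspace is dense and invariant under $U_h(x)$.

\begin{definition}\label{tame}
A family of vectors in $\hil_{\as}$, indexed by large $\tau$, is \emph{tame} if it has the form
\begin{equation}
\Xi'_\tau=\e^{\i\vartheta_\tau}R(h_{\btau},h)\,\Xi .
\end{equation}
Here $\Xi\in\mcD$ is fixed, $\tau_1,\dots,\tau_N\in[\tau,\la_0\tau]$, and $\vartheta_\tau$ is a smooth real function of $v$, each derivative of which is $O(\log\tau)$ uniformly in $v$.
\end{definition}

We write $\rapid$ for quantities which are $O((\log\tau)^{-n})$ in norm for every $n$. All such estimates below are uniform in the parameters from $[\tau,\la_0\tau]$, and depend on $\vartheta_\tau$ only through the bounds on its derivatives.

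\begin{proposition}\label{action}
For any tame family and any $\tau'\in[\tau,\la_0\tau]$,
\begin{equation}
(G_{j,\tau'}-M_{j,\tau'})\,\Xi'_\tau=\rapid.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $\Xi$ has the form (\ref{domain}). Then
\[
\Xi'_\tau(v)=\Phi^{(\tau)}(v)\otimes W(b^{(\tau)}(v))\Om,\qquad b^{(\tau)}=b+h-h_{\btau},
\]
where $\Phi^{(\tau)}$ differs from $\Phi$ by a phase. By (\ref{sigma}), the symplectic form of any two of the clouds occurring here has $v$-derivatives bounded uniformly in $\tau$. So the derivatives of this phase are $O(\log\tau)$.

\emph{Step 1: a fixed background.} Let $\varphi\in\mfh_j$ be a unit vector with $\|\varphi\|_1\le C(\log\tau)^2$, and define a contraction $Y:\mcF\to\hil$ by
\[
Y\xi:=\tfrac12(G_{j,\tau'}-M_{j,\tau'})(\varphi\otimes\xi).
\]
Choose $c_0>0$ such that $\tau'K_j\subset V+(c_0\tau,0)$ and $h^j_{\tau'}$ is supported in $\{u>c_0\tau\}$ for all $\tau'\ge\tau$. We claim that
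\begin{equation}\label{intertwine}
W^{\out}(k)Y=YW(k)\qquad\text{for }k\in\mcL\text{ supported in }\{u<c_0\tau\}.
\end{equation}
For the part of $Y$ coming from $G_{j,\tau'}$ this is the Huygens principle. For the other part it follows from $W^{\out}(k)M_{j,\tau'}=M_{j,\tau'}W_{h^j_{\tau'}}(k)$ and $\si(k,h^j_{\tau'})=0$. In particular, $X:=Y^*Y$ satisfies the assumptions of Theorem~\ref{stability}. By Definition~\ref{creator}~(b), $\|X^{1/2}\Om\|=\|Y\Om\|\le\tau^{-\eps'/2}$ for large $\tau$.

Fix $v$ and split the background into an early and a late part:
\[
b^{(\tau)}=(b+h-h_{\kappa\tau})+(h_{\kappa\tau}-h_{\btau}).
\]
Both parts belong to $\mcL$. If the constant $\kappa>0$ is small enough, the first one is supported in $\{u<c_0\tau\}$ for large $\tau$. By (\ref{intertwine}) it does not affect the norm of $YW(b^{(\tau)})\Om$. The second part is the dilate by $\tau$ of $h_\kappa-h_{\btau/\tau}$. Hence its norm, and the norm of each power of $D$ applied to it, is bounded uniformly in $\tau$ and $v$. Theorem~\ref{stability} with $\nu=\sqrt{\log\tau}$ now gives, for every $n$,
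\begin{equation}\label{fixed}
\sup_v\|YW(b^{(\tau)}(v))\Om\|\le C\e^{-\eps'\sqrt{\log\tau}/8}+C_n(\log\tau)^{-n/2}.
\end{equation}
Thus the left-hand side is $\rapid$.

\emph{Step 2: dependence on the velocities.} The norm of $b^{(\tau)}(v)$, and that of each of its $v$-derivatives, is $O(\sqrt{\log\tau})$. Indeed, $h-h_{\btau}$ and its derivatives are bounded by $C\min(1,\tau\omega)(1+\omega)^{-1}$. Differentiating $W(b^{(\tau)})\Om$ produces creation operators of derivatives of $b^{(\tau)}$ and scalar products of two such derivatives. Therefore
\begin{equation}\label{derivatives}
\sup_v\|\partial_v^\alpha\Xi'_\tau(v)\|\le C_\alpha(\log\tau)^{|\alpha|}.
\end{equation}
We expand $\Xi'_\tau=\sum_ae_a\otimes\xi_a$ in the basis of products $e_a=e_{a_1}\otimes\dots\otimes e_{a_N}$ of Dirichlet eigenfunctions. Since $\Xi'_\tau$ has compact support in $v$, (\ref{derivatives}) shows that the terms with total eigenvalue above $(\log\tau)^4$ add up to a vector of norm $\rapid$. They can be dropped, because $\|G_{j,\tau'}-M_{j,\tau'}\|\le2$.

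There remain $O((\log\tau)^{6N})$ terms. In each of them $\|e_{a_j}\|_1\le C(\log\tau)^2$ and
\[
\xi_a=\int dv\,\lan e_a(v),\Phi^{(\tau)}(v)\ran\,W(b^{(\tau)}(v))\Om ,
\]
with a uniformly bounded scalar factor in the integrand. By (\ref{fixed}) with $\varphi=e_{a_j}$, each term contributes $\rapid$, uniformly in $a$. The same is then true of their sum.
\end{proof}

\section{Scattering of several infraparticles}\label{scattering}

For $\tau_1,\dots,\tau_N\in[\tau,\la_0\tau]$ we consider the contraction
\begin{equation}
G_{\btau}:=G_{1,\tau_1}\cdots G_{N,\tau_N}:\ \hil_{\as}\to\hil.
\end{equation}
By locality and Lemma~\ref{geometry}~(a), its factors can be permuted at the cost of a sign which depends only on the parities of the particles.

\begin{lemma}\label{exchange}
Let $\Xi'_\tau$ be tame.
\begin{enumerate}
\item[(a)] $\big|\,\|G_{\btau}\Xi'_\tau\|-\|\Xi'_\tau\|\,\big|\to0$ as $\tau\to\infty$, and the same holds for finite sums of tame families.
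\item[(b)] Let $\btau'$ arise from $\btau$ by replacing $\tau_j$ with $\tau_j'\in[\tau,\la_0\tau]$, and put $R_j:=R(h^j_{\tau_j'},h^j_{\tau_j})$. Suppose that $\Xi'_\tau$ has the parameters $\btau$. Then $R_j\Xi'_\tau$ is tame with the parameters $\btau'$, and
\begin{equation}
G_{\btau}\Xi'_\tau=G_{\btau'}R_j\Xi'_\tau+\rapid.
\end{equation}
This remains true if a different creator of the $j$-th particle in $K_j$ is used on the right-hand side.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\xi$ be a finite sum of tame families. The operators $P_j:=G_{j,\tau_j}^*G_{j,\tau_j}$ are positive contractions whose matrix entries are even elements of $\mfF(\tau_jK_j)$. By locality, $G_{\btau}^*G_{\btau}=P_1\cdots P_N$. Since $M_{j,\tau_j}$ is isometric, Proposition~\ref{action} gives
\[
\|(1-P_j)\xi\|^2\le\lan\xi,(1-P_j)\xi\ran=\|\xi\|^2-\|G_{j,\tau_j}\xi\|^2\to0.
\]
Hence $\|(1-P_1\cdots P_N)\xi\|\le\sum_j\|(1-P_j)\xi\|\to0$.

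(b) The operator $R_j$ differs from $R(h_{\btau'},h_{\btau})$ by a phase with bounded $v$-derivatives. So the first statement follows from (\ref{R-one}). The same relation gives $M_{j,\tau_j}=M_{j,\tau_j'}R_j$. Using Proposition~\ref{action} twice, we obtain
\[
G_{j,\tau_j}\Xi'_\tau=M_{j,\tau_j'}R_j\Xi'_\tau+\rapid=G_{j,\tau_j'}R_j\Xi'_\tau+\rapid,
\]
where the last expression may contain any creator. We now apply the remaining $N-1$ factors, which are contractions, and restore the original order. The same sign arises on both sides.
\end{proof}

Let $\eta^j$ be the profile of $h^j$. We define the smooth functions of the velocities
\begin{equation}\label{gamma}
\gamma_{ij}:=2\frac{d}{d\la}\si(h^i_\la,h^j)\Big|_{\la=1}=-2\pi\int d\bn\int du\ u\ \eta^i(u,\bn)\cdot\eta^j(u,\bn),\qquad\gamma:=\sum_{i<j}\gamma_{ij}.
\end{equation}
Locality imposes the following identity on the clouds.

\begin{proposition}\label{constraint}
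For $i\neq j$ and $\la\in[\la_0^{-1},\la_0]$,
\begin{equation}\label{linear}
\si(h^i_\la,h^j)=\si(h^i,h^j)+\tfrac12\gamma_{ij}\log\la.
\end{equation}
\end{proposition}
\begin{proof}
Let $\la,\la'\in[1,\la_0]$ and $\Xi'_\tau=R(h_\tau,h)(\Phi\otimes\Om)$. Starting from $\btau=(\tau,\dots,\tau)$, we replace $\tau_i$ with $\la\tau$ and $\tau_j$ with $\la'\tau$. By Lemma~\ref{exchange}~(b) this can be done in either order, and by part (a) it follows that $\|(R_iR_j-R_jR_i)\Xi'_\tau\|\to0$. By the Weyl relations and the dilation invariance of $\si$, this norm equals $\|(\e^{2\i\delta}-1)\Phi\|$, where
\[
\delta:=\si(h^i_\la-h^i,\,h^j_{\la'}-h^j)
\]
does not depend on $\tau$. Since $\Phi$ is arbitrary, $\e^{2\i\delta}=1$ for all $v$. As $\delta$ is continuous in $\la$ and vanishes at $\la=1$, we get $\delta=0$. For the smooth function $s(\la):=\si(h^i_\la,h^j)$ this reads
\[
s(\la/\la')-s(\la)-s(1/\la')+s(1)=0.
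\]
Differentiating in $\la'$ at $\la'=1$, and in $\la$ at $\la=1$, we find that $\la s'(\la)=s'(1)$ on $[\la_0^{-1},\la_0]$.
\end{proof}

We can now state the main result. For $\Xi\in\hil_{\as}$ we write
\begin{equation}
\Xi_\tau:=\tau^{-\i\gamma}R(h_\tau,h)\,\Xi.
\end{equation}

\begin{theorem}\label{main}
Consider a field system containing $N$ infraparticles which are localized in separated strings. For any choice of their creators, the limit
\begin{equation}\label{wave}
\mcW^{\out}\Xi:=\lim_{\tau\to\infty}G_{1,\tau}\cdots G_{N,\tau}\,\Xi_\tau
\end{equation}
exists for all $\Xi\in\hil_{\as}$. It has the following properties:
\begin{enumerate}
\item[(a)] $\mcW^{\out}$ is an isometry and does not depend on the creators. For $N=1$ it coincides with $\mcW_1$.
\item[(b)] $W^{\out}(b)\,\mcW^{\out}=\mcW^{\out}\,W_h(b)$ for all $b\in\mcL$.
\item[(c)] $U(x)\,\mcW^{\out}=\mcW^{\out}\,\e^{\i(p_1+\dots+p_N)\cdot x}\,U_h(x)$ for all $x\in\real^4$, where $p_j=m_jv_j$.
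\item[(d)] Let $B_\tau$ be uniformly bounded operators commuting with $\mfF(\tau K_i)$ for all $i\neq j$. Then
\[
\lim_{\tau\to\infty}\Big(\lan\mcW^{\out}\Xi,B_\tau\mcW^{\out}\Xi\ran-\lan M_{j,\tau}\Xi_\tau,(1\otimes B_\tau)M_{j,\tau}\Xi_\tau\ran\Big)=0.
\]
\end{enumerate}
\end{theorem}

Part (d) supplies the particle interpretation. The vector $M_{j,\tau}\Xi_\tau$ takes values in the range of $\mcW_j$. So at late times all measurements spacelike to the other strings, in particular those in $\tau K_j$, see the $j$-th particle alone. The other particles are noticeable only through the coherent field $\sum_{i\neq j}(h^i-h^i_\tau)$ and the phase.

\begin{proof}
\emph{Convergence.} The approximants are contractions, so it suffices to consider $\Xi\in\mcD$. Then $\Xi_\tau$ is tame. Let $\la\in[1,\la_0]$ and $R_j=R(h^j_{\la\tau},h^j_\tau)$. Applying Lemma~\ref{exchange}~(b) $N$ times, we get
\begin{equation}\label{step}
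G_{1,\tau}\cdots G_{N,\tau}\Xi_\tau=G_{1,\la\tau}\cdots G_{N,\la\tau}\,R_N\cdots R_1\Xi_\tau+\rapid.
\end{equation}
By (\ref{linear}), the vectors $d_j:=h^j_\tau-h^j_{\la\tau}$ satisfy $\si(d_i,d_j)=0$. Hence the product of the $W(d_j)$ is $W(h_\tau-h_{\la\tau})$. Comparing the phases in the definition of $R$, we obtain
\[
R_N\cdots R_1=\exp\Big(-\i\sum_{i\neq j}\si(h^i_\la,h^j)\Big)R(h_{\la\tau},h_\tau).
\]
Again by (\ref{linear}),
\[
\si(h^i_\la,h^j)+\si(h^j_\la,h^i)=\si(h^i_\la,h^j)-\si(h^i_{1/\la},h^j)=\gamma_{ij}\log\la.
\]
Therefore $R_N\cdots R_1\Xi_\tau=\la^{-\i\gamma}R(h_{\la\tau},h_\tau)\Xi_\tau=\Xi_{\la\tau}$. So (\ref{step}) says that the approximants at $\tau$ and at $\la\tau$ differ by $\rapid$, uniformly in $\la\in[1,\la_0]$. These errors are summable along the sequence $\la_0^n\tau$, $n\in\mathbb N$. Thus the limit exists, and on $\mcD$ it is approached at the rate $\rapid$.

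(a) Isometry follows from Lemma~\ref{exchange}~(a), and independence of the creators from Lemma~\ref{exchange}~(b) with $\tau_j'=\tau_j$. For $N=1$ we use Proposition~\ref{action} and $M_{1,\tau}R(h_\tau,h)=\mcW_1$.

(b) Fix $b\in\mcL$. For large $\tau$ the Huygens principle allows us to move $W^{\out}(b)$ through all the creators, and $\si(b,h_\tau)=0$. Thus, by (\ref{R-one}),
\[
W(b)\Xi_\tau=W_{h_\tau}(b)\Xi_\tau=(W_h(b)\Xi)_\tau .
\]

(c) Enlarge the sets $\mcO_j$ slightly, obtaining separated strings $K_j^+$. For fixed $x$ and large $\tau$ we have $\tau K_j+x\subset\tau K_j^+$. We claim that
\[
\widetilde G_{j,\tau}:=U(x)\,G_{j,\tau}\,\big(\e^{-\i p_j\cdot x}\otimes U(x)^*\big)
\]
is a creator in $K_j^+$. Only Definition~\ref{creator}~(b) needs an argument. By (\ref{one-particle}), (\ref{R-one}) and (\ref{R-two}),
\[
U(x)M_{j,\tau}=M_{j,\tau}\,\e^{\i p_j\cdot x}R(h^j_\tau,T_xh^j_\tau)\Gamma(T_x).
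\]
Since $T_xh^j_\tau=(T_{x/\tau}h^j)_\tau$, both $\|T_xh^j_\tau-h^j_\tau\|$ and $\si(h^j_\tau,T_xh^j_\tau)$ are $O(\tau^{-1})$. Hence $R(h^j_\tau,T_xh^j_\tau)\Om=\Om+O(\tau^{-1})$ uniformly in $v_j$. As multiplication by $\e^{-\i p_j\cdot x}$ is bounded on $H^1_0$, the claim follows. Next, we have
\[
U(x)G_{1,\tau}\cdots G_{N,\tau}\Xi_\tau=\widetilde G_{1,\tau}\cdots\widetilde G_{N,\tau}\,\e^{\i(p_1+\dots+p_N)\cdot x}\,\Gamma(T_x)\Xi_\tau,
\]
and (\ref{R-one}), (\ref{R-two}) give $\Gamma(T_x)\Xi_\tau=R(T_xh_\tau,h_\tau)(U_h(x)\Xi)_\tau$. For $\Xi\in\mcD$ the last operator $R$ can be dropped with an error $O(\tau^{-1}\sqrt{\log\tau})$, because $\|(W(k)-1)W(b)\Om\|\le\|k\|(1+2\|b\|)$. Both $G_{j,\tau}$ and $\widetilde G_{j,\tau}$ are creators in $K_j^+$. By (a), applied to these strings, they give the same limit. This proves (c).

(d) We may assume that $\Xi\in\mcD$. Write the approximant as $\pm G'\zeta_\tau$, where $\zeta_\tau=G_{j,\tau}\Xi_\tau$ and $G'$ is the product of the other creators. We have $B_\tau G'=G'(1\otimes B_\tau)$. Both $\|G'\zeta_\tau\|$ and $\|\zeta_\tau\|$ tend to $\|\Xi\|$ and $G'$ is a contraction, so $(1-G'^*G')\zeta_\tau\to0$. Therefore
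\[
\lan G'\zeta_\tau,B_\tau G'\zeta_\tau\ran-\lan\zeta_\tau,(1\otimes B_\tau)\zeta_\tau\ran\to0.
\]
By Proposition~\ref{action} we may replace $\zeta_\tau$ with $M_{j,\tau}\Xi_\tau$.
\end{proof}

\begin{remark}
The modifier $\tau^{-\i\gamma}R(h_\tau,h)$ is symmetric in the particles. Hence reordering them changes $\mcW^{\out}$ by the sign prescribed by Bose or Fermi statistics. Neutral Wigner particles, such as atoms, are included in Theorem~\ref{main} by taking $h^j=0$.
\end{remark}

\section{The Coulomb phase}\label{phase}

We now specialize to electric charges. The relative speed of two distinct four-velocities is $\beta_{ij}=\sqrt{1-(v_i\cdot v_j)^{-2}}$. The next result concerns only the clouds and does not use the existence of a field system.

\begin{theorem}\label{coulomb}
Let $h^i,h^j$ be Bloch-Nordsieck clouds of charges $q_i,q_j$, adapted to separated strings. Then (\ref{linear}) holds, and
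\begin{equation}
\gamma_{ij}=\frac{q_iq_j}{4\pi}\Big(\frac1{\beta_{ij}}-1\Big).
\end{equation}
In particular, $\gamma_{ij}$ does not depend on the strings or on the densities $\rho$ and $\mu$.
\end{theorem}
\begin{proof}
Inserting (\ref{BN-cloud}) into (\ref{sigma}), we obtain
\[
\si(h^i_\la,h^j)=\frac\pi2\,\frac{q_iq_j}{16\pi^3}\int ds\,ds'\,d\bn_i\,d\bn_j\ \rho_i(s)\rho_j(s')\mu_i(\bn_i)\mu_j(\bn_j)\,\Sigma(\la),
\]
where, with $x=\la sv_i$, $y=s'v_j$, $\ell_i=(1,\bn_i)$ and $\ell_j=(1,\bn_j)$,
\begin{equation}\label{Sigma}
\Sigma(\la):=\int d\bn\,\Big(\frac{\ell_i}{\ell\cdot\ell_i}-\frac{x}{\ell\cdot x}\Big)_{\!\perp}\!\cdot\Big(\frac{\ell_j}{\ell\cdot\ell_j}-\frac{y}{\ell\cdot y}\Big)_{\!\perp}\sgn\big(\ell\cdot(y-x)\big).
\end{equation}
For $\la\in[\la_0^{-1},\la_0]$ the separation of the strings gives $\ell_i\cdot(y-x)>0$ and $\ell_j\cdot(x-y)>0$. Under these conditions we show in Appendix~\ref{integral} that
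\begin{equation}\label{Sigma-derivative}
\la\Sigma'(\la)=4\pi\big(\beta_{ij}^{-1}-1\big).
\end{equation}
The right-hand side is independent of $\la,s,s',\bn_i,\bn_j$. Hence
\[
\si(h^i_\la,h^j)=\si(h^i,h^j)+\frac{q_iq_j}{8\pi}\big(\beta_{ij}^{-1}-1\big)\log\la,
\]
which is the claim.
\end{proof}

The term $-q_iq_j/4\pi$ contributes only a velocity-independent phase to (\ref{wave}). For slow particles the other term gives $\exp(-\i\int^\tau dt\,q_iq_j/(4\pi\beta_{ij}t))$, which is Dollard's modifier for the Coulomb potential \cite{Do64}. It cannot be omitted:

\begin{corollary}
In Theorem~\ref{main}, let $N=2$ and let the clouds be as in Theorem~\ref{coulomb}, with $q_1q_2\neq0$. Then $G_{1,\tau}G_{2,\tau}R(h_\tau,h)$ converges weakly to zero.
\end{corollary}
\begin{proof}
Let $\Xi\in\mcD$. For $\tau'\ge\tau$ the derivatives of $\gamma\log(\tau/\tau')$ are $O(\log\tau')$, uniformly in $\tau$. So the convergence estimate in the proof of Theorem~\ref{main} applies uniformly to the vectors $\tau^{\i\gamma}\Xi$, and gives
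\[
G_{1,\tau}G_{2,\tau}R(h_\tau,h)\Xi=\mcW^{\out}\tau^{\i\gamma}\Xi+\rapid.
\]
The function $\gamma$ is real analytic and non-constant, so multiplication by it has absolutely continuous spectrum. By the Riemann-Lebesgue lemma, $\tau^{\i\gamma}\Xi$ tends weakly to zero.
\end{proof}

\appendix

\section{Geometry of strings}\label{geometric}

\nin\textbf{Proof of Lemma~\ref{geometry}.} (a) Let $x\in\mcO_i$, $y\in\mcO_j$, and let $\ell_i,\ell_j$ be directions of the two strings. The inequalities $\ell_i\cdot(y-x)>0$ and $\ell_j\cdot(x-y)>0$ exclude $x-y\in\overline V$ and $y-x\in\overline V$, so $x-y$ is spacelike. For $r,r'\ge0$,
\[
(x+r\ell_i-y-r'\ell_j)^2=(x-y)^2-2r\,\ell_i\cdot(y-x)-2r'\ell_j\cdot(x-y)-2rr'\ell_i\cdot\ell_j<0.
\]
The other statements hold because (\ref{separated}) is a strict inequality on compact sets and is invariant under a common dilation.

For (b) and (c) it suffices to find $s_j>0$ and $\ell_j$ such that the points $x_j=s_jv_j$ satisfy $\ell_i\cdot(x_j-x_i)>0$ for $i\neq j$. Small neighbourhoods of the $x_j$ and $\bn_j$ then define the strings.

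(b) We may assume $N\ge2$. Choose $a\in V$ outside the planes spanned by pairs of the $v_j$. Each worldline crosses the boundary of $V+a$ at a point $x_j=a+r_j\ell_j$ with $r_j>0$. If $\ell_i=\ell_j$ for some $i\neq j$, then $a$ would lie in the span of $x_i$ and $x_j$. So the $\ell_j$ are distinct, and $\ell_i\cdot(x_j-x_i)=r_j\,\ell_i\cdot\ell_j>0$.

(c) We use the cyclic monotonicity argument of \cite{Ro66}. The products $\prod_j\ell_{\pi(j)}\cdot v_j$, indexed by the permutations $\pi$, are distinct analytic functions of the velocities. Outside a closed null set exactly one of them is minimal. After relabelling the directions, the minimizer is the identity. Then the weights
\[
w_{ij}:=\log(\ell_i\cdot v_j)-\log(\ell_i\cdot v_i),\qquad i\neq j,
\]
have a positive sum along every cycle. The same holds for $w_{ij}-\delta$ if $\delta>0$ is small. Let $t_i$ be the minimum of the sum of these lowered weights over all paths starting at $i$, including the empty one. Then $t_i\le w_{ij}-\delta+t_j$. For $s_j:=\e^{t_j}$ this gives $s_i\,\ell_i\cdot v_i<s_j\,\ell_i\cdot v_j$, as required. \hfill$\Box$

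\section{An angular integral}\label{integral}

\nin\textbf{Proof of (\ref{Sigma-derivative}).} Denote by $J$ and $J'$ the four-vectors in brackets in (\ref{Sigma}). They do not depend on $\la$. Since $\ell\cdot J=\ell\cdot J'=0$, the Euclidean product $J_\perp\cdot J'_\perp$ equals the Minkowski product $-J\cdot J'$. This function of $\bn$ is integrable, and it is smooth away from $\bn_i$ and $\bn_j$. By assumption these two points do not lie on the circle $\ell\cdot(x-y)=0$. We may therefore differentiate the sign function, and get
\[
\la\Sigma'(\la)=2\int d\bn\ (J\cdot J')\,(\ell\cdot x)\,\delta\big(\ell\cdot(x-y)\big).
\]
The integrand is homogeneous of degree $-2$ in $\ell$, so the integral is Lorentz invariant. We choose a frame in which $x-y=d\,e_3$ with $d>0$. In this frame
\[
x=X+x^3e_3,\quad y=X+y^3e_3,\quad\ell_i=a+m_ae_3,\quad\ell_j=b-m_be_3,
\]
where $X,a,b$ are future timelike vectors orthogonal to $e_3$. The separation inequalities give $m_a,m_b>0$. Moreover, $a^2=m_a^2$, $b^2=m_b^2$ and $\ell_i\cdot\ell_j=a\cdot b+m_am_b$. The delta function restricts $\ell$ to $(1,\cos\phi,\sin\phi,0)$, where $\ell\cdot x=\ell\cdot y=\ell\cdot X$. Thus
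\[
\la\Sigma'(\la)=\frac2d\int_0^{2\pi}d\phi\,\Big(\frac{x\cdot y}{\ell\cdot X}-\frac{x\cdot\ell_j}{\ell\cdot b}-\frac{y\cdot\ell_i}{\ell\cdot a}+\frac{(\ell_i\cdot\ell_j)(\ell\cdot X)}{(\ell\cdot a)(\ell\cdot b)}\Big).
\]
We use the identities
\[
\int_0^{2\pi}\frac{d\phi}{\ell\cdot a}=\frac{2\pi}{m_a},\qquad\int_0^{2\pi}d\phi\,\frac{\ell}{(\ell\cdot a)(\ell\cdot b)}=\frac{2\pi}{a\cdot b+m_am_b}\Big(\frac a{m_a}+\frac b{m_b}\Big).
\]
The first is elementary. For the second, the left-hand side lies in the span of $a$ and $b$ by covariance under $O(1,2)$, and both sides have the same products with $a$ and $b$ by the first identity. Since $x\cdot\ell_j=X\cdot b+x^3m_b$ and $y\cdot\ell_i=X\cdot a-y^3m_a$, the terms containing $a$ and $b$ cancel. We are left with
\[
\la\Sigma'(\la)=\frac{4\pi}d\Big(\frac{x\cdot y}{\sqrt{X^2}}-x^3+y^3\Big)=4\pi\Big(\frac{x\cdot y}{d\sqrt{X^2}}-1\Big).
\]
Finally, $d^2X^2=(x\cdot y)^2-(x\cdot x)(y\cdot y)=(x\cdot y)^2\beta_{ij}^2$, which gives (\ref{Sigma-derivative}). \hfill$\Box$

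\end{document}
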